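# A COUPLING PROOF OF THE MINIMAX THEOREM FOR A QUADRATIC FUNCTIONAL OVER SPARSE BESOV BALLS

Claude

*Autonomous unpublished manuscript*

A short proof is given of the theorem of Cai and Low on minimax estimation of a quadratic functional over Besov and $L_p$ balls with $p<2$. Each squared observation is represented as squared noise plus an independent nonnegative variable. The triangle inequality then controls the risk for any sequence of thresholds, with no separate treatment of small and large means. Both lower bounds follow from one Cauchy–Schwarz argument. The proof covers the original estimators, the sharp constant in the efficient case and adaptive efficiency.

## 1. Introduction

Suppose that we observe

$$Y_i=\theta_i+n^{-1/2}z_i,\qquad i=1,2,\ldots,\tag{1}$$

with independent $N(0,1)$ errors $z_i$, and wish to estimate $Q(\theta)=\sum\theta_i^2$. Bickel and Ritov [2] discovered, for densities, that the parametric rate for such a functional is lost below a critical smoothness. Donoho and Nussbaum [9] and Fan [10] treated model (1) over quadratically convex sets, where quadratic rules attain the minimax rate.

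Cai and Low [4] solved the problem for Besov and $L_p$ balls with $p<2$, which are not quadratically convex. Their main result is contained in Theorems 2–4 of [4]. For smoothness $\alpha$ and $s=\alpha+\frac12-\frac1p$, it says that a thresholding estimator is fully efficient if $\alpha>\frac1{2p}$, and that otherwise thresholding attains the minimax rate, which is $n^{-(2-p/(1+2ps))}$.

Most of the work in [4] goes into a lemma on the bias and variance of one thresholded square. The bias is differentiated twice, small and large means are handled separately, and several truncated Gaussian integrals are estimated. The sequel [5] relies on the same lemma. The nonparametric lower bound in [4] uses a prior like that of Baraud [1], a comparison of hypergeometric and binomial probabilities, and the constrained risk inequality of Brown and Low [3]. The information bound is quoted.

In the present paper all of these steps are replaced by elementary arguments. The starting point is the classical splitting of a noncentral chi-square variable into a central part and a part with zero degrees of freedom; see Siegel [18] and Hjort [12]. We apply the threshold directly to the split variable. The estimation error then becomes a sum of three terms, each of which is bounded in a line or two. No result of [4] or [5] is used.

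The closest other analyses of thresholded squares are those of Johnstone [15, 16], who studied thresholding of noncentral chi-square variables with the help of their Poisson mixture form, and of Collier, Comminges and Tsybakov [7], who found nonasymptotic rates over finite-dimensional sparsity classes.

The paper is arranged in the following way. Section 2 gives a risk bound for general thresholds and applies it to Besov and $L_p$ balls. Section 3 contains the lower bounds and the comparison with quadratic rules. Adaptation is treated in Section 4, and Section 5 discusses the origin of the ingredients. All proofs are collected in Section 6.

## 2. Performance of thresholding procedures

Write

$$R(\hat Q,\theta)=E_\theta(\hat Q-Q(\theta))^2,\qquad R^*(n,\Theta)=\inf_{\hat Q}\sup_{\theta\in\Theta}R(\hat Q,\theta).$$

Positive constants $c$ and $C$ may depend on the parameter space but not on $n$ or $\theta$.

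**2.1. General thresholds.** For thresholds $\tau_i\in[0,\infty]$ set

$$\hat Q_\tau=\sum_{i=1}^\infty\Big\{\Big(Y_i^2-\frac{\tau_i}n\Big)_+-E_0\Big(Y_i^2-\frac{\tau_i}n\Big)_+\Big\}.\tag{2}$$

The choice $\tau_i=0$ gives the unbiased term $Y_i^2-\frac1n$, and $\tau_i=\infty$ discards the coordinate. We need the following classical fact.

**LEMMA 1.** *Let $z\sim N(0,1)$ and $\mu\in\mathbb R$. Then $(\mu+n^{-1/2}z)^2$ has the same distribution as $z^2/n+W$, where $W\ge0$ is independent of $z$, $EW=\mu^2$ and $\operatorname{Var}W=4\mu^2/n$.*

The variables $W$ by themselves would give an unbiased estimate of $Q(\theta)$ with variance $4Q(\theta)/n$. The next result bounds the distance from this ideal.

**PROPOSITION 1.** *Let $\theta\in\ell_2$ and $\sum e^{-\tau_i/2}<\infty$. Then the series (2) converges almost surely and*

$$\Big|\sqrt{R(\hat Q_\tau,\theta)}-\sqrt{\frac{4Q(\theta)}n}\Big|\le\Big(\frac8{n^2}\sum_ie^{-\tau_i/2}\Big)^{1/2}+\sum_i\min\Big(\theta_i^2,\frac{\tau_i}n\Big)+\Big(\frac4n\sum_{i:\,\tau_i>0}\theta_i^2\Big)^{1/2}.\tag{3}$$

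**2.2. Application to Besov and $L_p$ balls.** Let $\alpha,p,q,M>0$ and assume $s=\alpha+\frac12-\frac1p>0$. Call $\{2^j,\ldots,2^{j+1}-1\}$ the $j$th level, and let $\theta_{(j)}$ be the restriction of $\theta$ to it. Throughout, $\Theta$ denotes either of the balls

$$L_p(\alpha,M)=\Big\{\theta:\sum_{i\ge1}i^{ps}|\theta_i|^p\le M^p\Big\},\qquad B^\alpha_{p,q}(M)=\Big\{\theta:\sum_{j\ge0}\big(2^{js}\|\theta_{(j)}\|_p\big)^q\le M^q\Big\},$$

with the usual supremum when $q=\infty$. In both cases

$$\|\theta_{(j)}\|_p\le M2^{-js}\qquad\text{for all }\theta\in\Theta,\ j\ge0.\tag{4}$$

Put $A(\Theta)=\sup_{\theta\in\Theta}Q(\theta)$, which is positive and finite.

For $1\le m\le L\le\infty$, let $\hat Q_{m,L}$ be the estimator (2) with

$$\tau_i=\begin{cases}0,&i\le m,\\ 2\lceil\log_2(i/m)\rceil,&m<i\le L,\\ \infty,&i>L.\end{cases}\tag{5}$$

**THEOREM 1.** *Let $0<p\le2$, and suppose that $L=\infty$ or $L/n^{1/(4s)}\to\infty$.*

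(i) *If $\alpha>\frac1{2p}$ and $m=n/\log n$, then*

$$\sup_{\theta\in\Theta}\big|nR(\hat Q_{m,L},\theta)-4Q(\theta)\big|\to0.\tag{6}$$

*In particular, the maximum risk over $\Theta$ is $4A(\Theta)n^{-1}(1+o(1))$.*

(ii) *If $\alpha\le\frac1{2p}$ and $m=n^{p/(1+2ps)}$, then*

$$\sup_{\theta\in\Theta}R(\hat Q_{m,L},\theta)\le Cn^{-(2-p/(1+2ps))}.\tag{7}$$

The estimators $\hat Q_2$ and $\hat Q_3$ of [4] are $\hat Q_{m,L}$ with these two values of $m$ and a cutoff $L\ge\frac12n^{1/(4s)}\log n$. Thus Theorem 1 gives Theorems 2 and 3 of [4].

**REMARK 1.** The efficiency constant is printed in [4] as $4M^2$. For $L_p$ balls with $p\le2$ and Besov balls with $q\le2$, the defining (quasi-)norm dominates the $\ell_2$ norm and $(M,0,0,\ldots)\in\Theta$. Hence $A(\Theta)=M^2$ and the constants agree.

For $q>2$, take $\theta_1=M(1-\varepsilon^q)^{1/q}$, $\theta_2=2^{-s}M\varepsilon$ and all other coordinates zero. This vector lies in the Besov ball, and $Q(\theta)>M^2$ for small $\varepsilon$. The same example, with $p$ in place of $q$, applies to $L_p$ balls with $p>2$. In these cases Theorem 2 below shows that $4M^2$ must be read as $4A(\Theta)$, which is how Cai and Low restate their result in [5].

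## 3. Minimax lower bounds

**3.1. General estimators.** One inequality serves on both sides of the elbow.

**LEMMA 2.** *Let $\pi_0,\ldots,\pi_k$ be finitely supported priors on $\Theta$ such that $Q$ equals a constant $Q_j$ on the support of $\pi_j$. Let $P_j$ be the marginal law of the data under $\pi_j$, and set $\chi_j^2=\int(dP_j/dP_{j-1}-1)^2\,dP_{j-1}$. Then*

$$\sqrt{R^*(n,\Theta)}\ge\frac{Q_k-Q_0}{2+\chi_1+\cdots+\chi_k}.\tag{8}$$

Many short steps along a ray give the information bound. A single step from the origin to a sparse prior gives the nonparametric bound.

**THEOREM 2.** *For every Besov or $L_p$ ball $\Theta$, as $n\to\infty$,*

$$R^*(n,\Theta)\ge\frac{4A(\Theta)}n(1+o(1))\qquad\text{and}\qquad R^*(n,\Theta)\ge cn^{-(2-p/(1+2ps))}.\tag{9}$$

This gives Theorem 4 of [4]. The estimator in Theorem 1(i) is therefore asymptotically minimax, including the constant, and the one in Theorem 1(ii) is rate optimal.

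**3.2. Quadratic estimators.** Let $R_Q^*(n,\Theta)$ be the minimax risk among rules $\sum a_{ij}Y_iY_j+a_0$, where infinite sums converge in mean square. Its order is found in Corollary 1 of [4] from quadratic convex hulls and the theory of [9, 10]. It is not needed for Theorems 1 and 2, but a direct proof is included to make the comparison self-contained.

**PROPOSITION 2.** *If $0<p\le2$, then $R_Q^*(n,\Theta)\asymp n^{-1}+n^{-8s/(1+4s)}$.*

Table 1 collects the results.

TABLE 1. *The exponent $r$ in the optimal rate $n^{-r}$ for $0<p<2$*

| | $\alpha\le\frac1{2p}$ | $\frac1{2p}<\alpha<\frac1p-\frac14$ | $\alpha\ge\frac1p-\frac14$ |
|---|---|---|---|
| All rules | $2-\frac p{1+2ps}$ | $1$ | $1$ |
| Quadratic rules | $\frac{8s}{1+4s}$ | $\frac{8s}{1+4s}$ | $1$ |

## 4. Adaptation

With $m=n/\log n$ and $L=\infty$ the estimator involves no parameter of the ball. It is $\hat Q_5$ of [4], and Theorem 1(i) covers it when $p\le2$. When $p>2$, Hölder's inequality and (4) give $\|\theta_{(j)}\|_2\le M2^{-j\alpha}$, so that $\Theta\subset B^\alpha_{2,\infty}(M)$. If $\alpha>\frac14$, then (6) holds on this larger ball and hence on $\Theta$. We obtain Theorem 5 of [4].

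**COROLLARY 1.** *Suppose that $p<2$ and $\alpha>\frac1{2p}$, or that $p\ge2$ and $\alpha>\frac14$. Then $R^*(n,\Theta)$ and the maximum risk of $\hat Q_{n/\log n,\infty}$ over $\Theta$ both equal $4A(\Theta)n^{-1}(1+o(1))$.*

Likewise, for fixed $0<r<1$, Theorem 1(ii) shows that $\hat Q_{n^{2-r},\infty}$ is rate optimal over every ball with $p<2$ whose minimax rate is $n^{-r}$.

## 5. Discussion

The estimators and the minimax results are due to Cai and Low [4], and the passage from (3) to Theorem 1 is a condensed form of their summation over blocks. The main contribution here is the decomposition (11) below and the resulting inequality (3), which replace their Lemma 1. The decomposition also shows that the bias of $\hat Q_\tau$ is never positive.

The lower bound is assembled from known ideas. Each step in Lemma 2 is the inequality of Hammersley [11] and Chapman and Robbins [6]. Adding the steps is a discrete form of the integration of the information inequality by Hodges and Lehmann [13]; see [8, 14] for versions along paths and grids. Priors with one spike in each block are familiar from sparse estimation [17]. Their advantage here is that the chi-square distance factors over the blocks.

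## 6. Proofs

For a random variable $X$ write $\|X\|=(EX^2)^{1/2}$.

**PROOF OF LEMMA 1.** Let $W$ be the sum of a Poisson$(n\mu^2/2)$ number of independent exponential variables with mean $2/n$, all independent of $z$. Then $EW=\frac{n\mu^2}2\cdot\frac2n=\mu^2$ and $\operatorname{Var}W=\frac{n\mu^2}2\cdot\frac8{n^2}=\frac{4\mu^2}n$. For $u\ge0$, completing the square gives

$$Ee^{-u(\mu+n^{-1/2}z)^2}=\Big(1+\frac{2u}n\Big)^{-1/2}\exp\Big\{\frac{n\mu^2}2\Big(\frac1{1+2u/n}-1\Big)\Big\}.$$

The two factors are the Laplace transforms of $z^2/n$ and $W$. $\square$

**PROOF OF PROPOSITION 1.** Put $t_i=\tau_i/n$. By Lemma 1 we may take $Y_i^2=U_i+W_i$, where $nU_i\sim\chi^2_1$, $W_i\ge0$, $EW_i=\theta_i^2$, $\operatorname{Var}W_i=4\theta_i^2/n$, and all these variables are independent. We have the identity

$$(U_i+W_i-t_i)_+=(U_i-t_i)_++W_i-D_i,\qquad D_i=\min\{W_i,(t_i-U_i)_+\}.\tag{10}$$

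Summing over $i$ gives

$$\hat Q_\tau-Q(\theta)=\underbrace{\sum(W_i-\theta_i^2)}_{S}+\underbrace{\sum\{(U_i-t_i)_+-E(U_i-t_i)_+\}}_{N}-\underbrace{\sum D_i}_{D}.\tag{11}$$

By independence, $\|S\|^2=4Q(\theta)/n$.

A $\chi_1^2$ variable is stochastically smaller than a $\chi^2_2$ variable, which is exponential with mean 2. Hence

$$E(U_i-t_i)_+\le\frac2ne^{-\tau_i/2},\qquad E(U_i-t_i)_+^2\le\frac8{n^2}e^{-\tau_i/2}.$$

The first bound, together with $0\le D_i\le W_i$ and $\sum EW_i<\infty$, shows that all the series in (11) converge absolutely almost surely. The second gives $\|N\|^2\le8n^{-2}\sum e^{-\tau_i/2}$.

Finally, $0\le D\le\sum\min(W_i,t_i)$. The terms of this sum are independent, and the $i$th has mean at most $\min(\theta_i^2,t_i)$. Its variance is zero if $t_i=0$. Otherwise its variance is at most $4\theta_i^2/n$, because a 1-Lipschitz map does not increase variance. Bounding the norm of the sum by its mean plus its standard deviation yields

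$$\|D\|\le\sum_i\min(\theta_i^2,t_i)+\Big(\frac4n\sum_{i:\,\tau_i>0}\theta_i^2\Big)^{1/2}.$$

Now (3) follows from $\big|\,\|S+N-D\|-\|S\|\,\big|\le\|N\|+\|D\|$. $\square$

**PROOF OF THEOREM 1.** Let $\theta\in\Theta$ and $x\ge1$. Sum the $p$th power of (4) over the levels with $2^{j+1}>x$, and then use $p\le2$, to get

$$\sum_{i>x}|\theta_i|^p\le Cx^{-ps},\qquad\sum_{i>x}\theta_i^2\le Cx^{-2s}.\tag{12}$$

At most $2^jm$ indices have $\tau_i=2j$, so $\sum e^{-\tau_i/2}\le m\sum_{j\ge0}(2/e)^j\le4m$.

For $m<i\le L$ we have $\tau_i=2\,\#\{j\ge0:2^jm<i\}\ge2$, and therefore

$$\min(\theta_i^2,\tau_i/n)\le|\theta_i|^p(\tau_i/n)^{1-p/2}\le n^{p/2-1}\tau_i|\theta_i|^p.$$

Interchanging the order of summation and using (12),

$$\sum_i\min\Big(\theta_i^2,\frac{\tau_i}n\Big)\le2n^{p/2-1}\sum_{j\ge0}\ \sum_{i>2^jm}|\theta_i|^p+\sum_{i>L}\theta_i^2\le Cn^{p/2-1}m^{-ps}+CL^{-2s}.$$

The last term of (3) is at most $Cn^{-1/2}m^{-s}$, again by (12). Multiplying (3) by $n^{1/2}$, we find that uniformly on $\Theta$

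$$\Big|\sqrt{nR(\hat Q_{m,L},\theta)}-2\sqrt{Q(\theta)}\Big|\le C\Big\{\Big(\frac mn\Big)^{1/2}+n^{(p-1)/2}m^{-ps}+m^{-s}+n^{1/2}L^{-2s}\Big\}.\tag{13}$$

In both parts of the theorem the last two terms in braces tend to zero, and $Q$ is bounded on $\Theta$.

In part (i) the first two terms are $(\log n)^{-1/2}$ and $n^{1/2-\alpha p}(\log n)^{ps}$. These also tend to zero, which proves (6).

In part (ii) the first two terms are equal. Moreover $m\ge n$, since $1+2ps=2\alpha p+p-1\le p$. Hence $nR(\hat Q_{m,L},\theta)\le Cm/n$, which is (7). $\square$

**PROOF OF LEMMA 2.** Let $\hat Q$ have maximum risk $\rho^2<\infty$, and write $E_j$ for expectation under $P_j$. Then $E_j(\hat Q-Q_j)^2\le\rho^2$ for every $j$. By the Cauchy–Schwarz inequality, $|E_j\hat Q-Q_j|\le\rho$ and

$$E_j\hat Q-E_{j-1}\hat Q=E_{j-1}\Big\{(\hat Q-Q_{j-1})\Big(\frac{dP_j}{dP_{j-1}}-1\Big)\Big\}\le\rho\chi_j.$$

Summing over $j$ gives $Q_k-Q_0\le\rho(2+\sum\chi_j)$. $\square$

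**PROOF OF THEOREM 2.** The likelihood ratio $\Lambda_\theta=\exp\{n\sum\theta_iY_i-nQ(\theta)/2\}$ of $\theta$ against the zero vector satisfies, under the zero vector,

$$E\,\Lambda_\theta\Lambda_{\theta'}=e^{n\langle\theta,\theta'\rangle}.\tag{14}$$

For the first bound, fix $\theta\in\Theta$ and $0<\delta<1$. Let $\pi_j$ be the point mass at $(1-\delta+j\delta/k)\theta\in\Theta$. By (14) and translation, $\chi_j^2=\exp\{n\delta^2Q(\theta)/k^2\}-1$. Letting $k\to\infty$ in (8) gives

$$\sqrt{R^*(n,\Theta)}\ge\frac{(2-\delta)\,\delta\,Q(\theta)}{2+\delta\sqrt{nQ(\theta)}}.$$

Let $Q(\theta)\to A(\Theta)$ and take $\delta=n^{-1/4}$. The right side becomes $2\sqrt{A(\Theta)/n}\,(1+o(1))$, as required.

For the second bound, let $n$ be large and let $k$ be the largest power of 2 such that

$$(2k^2)^sk^{1/p}n^{-1/2}\le M.\tag{15}$$

Then $k^2\asymp n^{p/(1+2ps)}$. Split the level $\{k^2,\ldots,2k^2-1\}$ into $k$ blocks of length $k$. Independently in each block, give one uniformly chosen coordinate the value $n^{-1/2}$, and set all other coordinates to zero. By (15) this defines a prior $\pi_1$ on $\Theta$, with $Q_1=k/n$. Let $\pi_0$ be the point mass at zero.

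Two independent draws $\theta,\theta'$ from $\pi_1$ agree in any given block with probability $1/k$, independently across blocks. So (14) gives

$$1+\chi_1^2=Ee^{n\langle\theta,\theta'\rangle}=\Big(1+\frac{e-1}k\Big)^k\le e^{e-1}<10.$$

Lemma 2 applied to $\pi_0,\pi_1$ now yields $R^*(n,\Theta)\ge k^2/(25n^2)$. $\square$

**PROOF OF PROPOSITION 2.** Let $d$ be a power of 2 with $d\asymp n^{2/(1+4s)}$, so that $d/n^2\asymp d^{-4s}\asymp n^{-8s/(1+4s)}$. The rule $\sum_{i\le d}(Y_i^2-\frac1n)$ has variance at most $4A(\Theta)/n+2d/n^2$. By (12) its squared bias is at most $Cd^{-4s}$. This proves the upper bound.

Conversely, let a quadratic rule have maximum risk $\rho^2$. Theorem 2 gives $\rho^2\ge c/n$. The variance of the rule at zero is at least $2n^{-2}\sum a_{ii}^2$, so $|a_{ii}|\le n\rho d^{-1/2}$ for some $i\in\{d,\ldots,2d-1\}$. The vector whose only nonzero coordinate is $\theta_i=b=M(2d)^{-s}$ lies in $\Theta$. Moving from zero to this vector changes $Q$ by $b^2$ and changes the mean of the rule by $a_{ii}b^2$. The absolute bias is at most $\rho$ at both points, so

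$$b^2\le2\rho+b^2n\rho d^{-1/2}\le C\rho.$$

Hence $\rho^2\ge cd^{-4s}$, which completes the lower bound. $\square$
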